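\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\wt}[1]{\widetilde{#1}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Two-sided Bloom estimates for iterated commutators in product spaces}
\author{Claude}
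\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the commutator $[T_1,[T_2,\ldots[T_t,b]\ldots]]$ of Calder\'on--Zygmund operators acting in different variables, as a map $L^{\vec p}_u \to L^{\vec q}_v$ between mixed-norm spaces with two multi-parameter weights. If $p_i \ge q_i$ for at most one index, then for all non-degenerate $T_i$ its norm is comparable to an explicit weighted oscillation norm of $b$. If $p_i \ge q_i$ for two or more indices, then already on $\R^t$, and for every admissible pair of weights, the class of symbols depends on the operators. This determines the exponents for which a two-sided Bloom theorem exists. It also settles the five incomplete cases in the table of Airta, Hyt\"onen, Li, Martikainen and Oikari.
\end{abstract}

\maketitle

\section{Introduction}
A complete commutator theorem says that $[T,b]$ is bounded exactly when $b$ satisfies a condition in which the singular integral $T$ does not appear. In one parameter there is such a theorem for every pair of exponents. The bound $L^p \to L^q$ corresponds to $\BMO$ if $p=q$ (Coifman--Rochberg--Weiss \cite{CRW}), to H\"older continuity if $p<q$ (Janson \cite{Ja}), and to $L^r$ modulo constants if $p>q$ (Hyt\"onen \cite{Hy3}). The theory with two Muckenhoupt weights is just as complete. For $p=q$ it goes back to Bloom \cite{Bl} and Holmes--Lacey--Wick \cite{HLW}. The case $p<q$ is due to Hyt\"onen--Oikari--Sinko \cite{HOS}, and the case $p>q$ to H\"anninen--Lorist--Sinko \cite{HLS}.

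On a product space $\R^{\vec n} = \R^{n_1} \times \cdots \times \R^{n_t}$ one takes a Calder\'on--Zygmund operator (CZO) $T_i$ in each variable and forms
$$
C_b = [T_1,[T_2,\ldots[T_t,b]\ldots]].
$$
Dalenc and Ou \cite{DaO} bounded the $L^p$ norm of $C_b$ by the product $\BMO$ norm of $b$. For $t=2$, Li, Martikainen and Vuorinen \cite{LMV} proved the Bloom type upper bound
\begin{equation}\label{eq:LMV}
\|C_b\|_{L^p(\mu) \to L^p(\lambda)} \lesssim \|b\|_{\BMO_{\textup{prod}}(\mu^{1/p}\lambda^{-1/p})}
\end{equation}
for bi-parameter weights $\mu,\lambda \in A_p$. Airta \cite{Ai} extended it to more parameters.

Lower bounds have proved much more delicate. Kakaroumpas and Soler i Gibert \cite{KS} have a dyadic converse of \eqref{eq:LMV}, in which one takes a supremum over Haar multipliers. For fixed non-degenerate operators rectangular $\BMO$ is necessary \cite{AHLMO, LL}. The product $\BMO$ lower bound for Hilbert transforms stated in \cite{FL} was recently disproved by Limani, Perfekt and Rydhe \cite{LPR}, and independently by Domelevo, Petermichl and Volberg \cite{DPV}. Off the diagonal, Airta, Hyt\"onen, Li, Martikainen and Oikari \cite{AHLMO} considered the unweighted bounds $L^{p_1}L^{p_2} \to L^{q_1}L^{q_2}$. There are nine cases, according to the order of $p_1,q_1$ and of $p_2,q_2$, and they obtained a characterisation in four. We know of no two-sided Bloom estimate for $C_b$ with fixed CZOs and $t \ge 2$. In this paper we find the exponents for which one exists.

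Let $\vec p \in (1,\infty)^t$, and let $\|\cdot\|_{\vec p}$ be the norm of $L^{p_1}_{x_1} \cdots L^{p_t}_{x_t}$, with $x_1$ outermost. For a weight $0<u<\infty$ the space $L^{\vec p}_u$ has the norm $\|fu\|_{\vec p}$. We write $u \in \calA_{\vec p}$ if the strong maximal operator $M$ is bounded on $L^{\vec p}_u$ and on its dual $L^{\vec p\,'}_{1/u}$. We always have $1 \in \calA_{\vec p}$, see \cite{Ba}. If all $p_i$ equal $p$, the condition says that $u^p$ is a multi-parameter $A_p$ weight. No product structure is assumed. Throughout the paper
$$
u \in \calA_{\vec p}, \qquad v \in \calA_{\vec q}, \qquad X = L^{\vec p}_u, \qquad Y = L^{\vec q}_v,
$$
and $\nu = u/v$ is the Bloom weight.

For a rectangle $R = I_1 \times \cdots \times I_t$, that is, a product of cubes, set
$$
\osc(b,R) = \frac{1}{|R|} \int_R \Big| \prod_{i=1}^t (1-E_{I_i}) b \Big|, \qquad
\omega(R) = \osc(b,R) \frac{\|1_R\|_Y}{\|1_R\|_X},
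$$
where $E_{I_i}$ averages the variable $x_i$ over $I_i$. Call an index $i$ \emph{critical} if $p_i \ge q_i$, and suppose that there is at most one. If $p_i \le q_i$ for all $i$, define $\|b\|_{X,Y} = \sup_R \omega(R)$. If $p_\kappa > q_\kappa$, put $1/r = 1/q_\kappa - 1/p_\kappa$ and
\begin{equation}\label{eq:norm}
\|b\|_{X,Y} = \sup_{I_1, \ldots, I_{\kappa-1}} \Big\| z \mapsto \sup_{I_\kappa \ni z}\ \sup_{I_{\kappa+1}, \ldots, I_t} \frac{\omega(I_1 \times \cdots \times I_t)}{|I_\kappa|^{1/r}} \Big\|_{L^r(\R^{n_\kappa})}.
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that at most one index is critical, and that $b \in L^s_{\loc}(\R^{\vec n})$ is complex-valued, with some $s>1$. Then for all CZOs $T_1, \ldots, T_t$ we have
$$
\|C_b\|_{X \to Y} \lesssim \|b\|_{X,Y}.
$$
If every $T_i$ is non-degenerate, then $\|C_b\|_{X \to Y} \sim \|b\|_{X,Y}$.
\end{thm}

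For example, let $1<p<q<\infty$, and let $\mu \in A_p$ and $\lambda \in A_q$ be multi-parameter weights. In any number of parameters we get
$$
\|C_b\|_{L^p(\mu) \to L^q(\lambda)} \sim \sup_R \frac{\lambda(R)^{1/q}}{\mu(R)^{1/p}} \osc(b,R).
$$
For $t=2$ and no weights the theorem contains the four characterised cases of \cite{AHLMO}. It also settles a fifth: if $p_1>q_1$ and $p_2<q_2$, then
$$
\|C_b\|_{L^{p_1}L^{p_2} \to L^{q_1}L^{q_2}} \sim \Big\| \sup_{I_1 \ni x_1} \sup_{I_2} |I_2|^{1/q_2-1/p_2} \osc(b, I_1 \times I_2) \Big\|_{L^r_{x_1}}.
$$

The restriction on the exponents cannot be relaxed, whatever the weights and whatever condition one puts on $b$. Let $H$ be the Hilbert transform, and let $|D|^{\ii}$ be the Fourier multiplier $|\xi|^{\ii}$ on $\R$. The latter has the kernel $c|x-y|^{-1-\ii}$ with $c \ne 0$, so both operators are non-degenerate CZOs.

\begin{thm}\label{thm:neg}
Let $n_1 = \cdots = n_t = 1$, and suppose that two indices $j \ne k$ are critical. Let $C_b^H$ be the commutator in which all $T_i = H$. Let $C_b^D$ be the one in which $T_j$ and $T_k$ are changed to $|D|^{\ii}$. Then for all $u \in \calA_{\vec p}$ and $v \in \calA_{\vec q}$ the ratio
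$$
\|C_b^D\|_{X \to Y} \big/ \|C_b^H\|_{X \to Y}
$$
is unbounded over smooth bounded $b$. Moreover, for some $s>1$ there is $b \in L^s(\R^t)$ such that $C_b^H$ maps $X$ into $Y$ boundedly and $C_b^D$ does not.
\end{thm}

Thus on $\R^t$ the class of symbols is the same for all non-degenerate operators if and only if at most one index is critical. In this range it is given by $\|b\|_{X,Y}<\infty$. Theorem \ref{thm:neg} covers the four remaining cases of \cite{AHLMO}. The upper bounds given there hold for all CZOs, so none of them can be reversed for Hilbert transforms. In particular, $\|b\|_{\dot L^{r_1}\dot L^{r_2}}$ is not controlled by the commutator when $p_1>q_1$ and $p_2>q_2$. For the same reason \eqref{eq:LMV} cannot be reversed for any pair of weights. We prove Theorem \ref{thm:neg} only for one-dimensional factors, and we do not describe the symbols of $C_b^H$ in its range.

The upper bound of Theorem \ref{thm:main} is proved in Section \ref{sec:upper}. In the non-critical variables we use only the size of the kernels. The critical variable is handled by Proposition \ref{prop:one}, whose auxiliary operators do not depend on the symbol. This allows us to apply it to all Haar coefficients of $b$ at once. The lower bound is in Section \ref{sec:lower}. It uses an exact form of the approximate weak factorisation of \cite{Hy3, AHLMO} and the randomisation of \cite{Hy3, HLS}. Theorem \ref{thm:neg} is proved in Section \ref{sec:neg}. The tree construction used there, and its $L^2$ estimate, are due to \cite{LPR, DPV}. What we add are the other exponents, the weights and the comparison with $|D|^{\ii}$.

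\section{Definitions and preliminaries}
\subsection{Basic notation}
Implicit constants may depend on the dimensions, the exponents, the operators $T_i$, and the norms of $M$ on $X,X',Y,Y'$. We write $\langle f,g \rangle = \int fg$, and $T^*$ is the transpose of $T$. The average of $f$ over $E$ is $\ave{f}_E$. For a rectangle we put $|R|^{1/\vec p} = \prod_i |I_i|^{1/p_i}$, and $AR$ is its concentric dilate by $A$.

A CZO on $\R^n$ is an $L^2$ bounded operator whose kernel satisfies $|K(x,y)| \lesssim |x-y|^{-n}$ and the standard H\"older estimates in both variables. It is \emph{non-degenerate} if for all $y$ and $\rho>0$ there is $x$ with $|x-y|>\rho$ and $|K(x,y)| \gtrsim \rho^{-n}$.

For $S \subset \{1,\ldots,t\}$ let $T_S = \prod_{i \in S} T_i$. For $f,g \in L^\infty_c$ put
$$
\Gamma(f,g) = \sum_S (-1)^{|S|}\, T_S f \cdot T_{S^c}^* g, \qquad \langle C_b f,g \rangle = \int b\, \Gamma(f,g).
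$$
The function $\Gamma(f,g)$ has compact support and lies in $L^a$ for all $1 \le a<\infty$. Hence the pairing is defined for $b \in L^s_{\loc}$, and $\|C_b\|_{X \to Y}$ means its norm on $X \times Y'$. In one parameter we write $\Gamma_T(F,G) = F\,T^*G - G\,TF$.

\subsection{The critical variable}
\begin{rem}\label{rem:rankone}
Let $\beta_0(z) = (z+\ii)^{-1}$ on $\R$. The kernel of $[H,\beta_0]$ is $\pi^{-1}\beta_0(z)\beta_0(w)$. Insert a new variable $z$ at any position and with any exponents. Let $H$ act in it, keep the weights unchanged, and replace $b$ by $\beta_0 b$. The new form is $\pi^{-1}\langle C_b f_0,g_0 \rangle$, where $f_0 = \int f\beta_0 \ud z$ and $g_0 = \int g \beta_0 \ud z$. By Minkowski's and H\"older's inequalities, and by testing on tensor products, the old and new norms are comparable.
\end{rem}

If no index is critical, insert such a variable in the outermost position, with both exponents equal to $2$. The weights stay admissible by \cite{Ba}, and $\|b\|_{X,Y}$ is multiplied by $\|\beta_0\|_{\BMO}$. So in the proof of Theorem \ref{thm:main} we may assume that there is exactly one critical index $\kappa$. We put $1/r = 1/q_\kappa - 1/p_\kappa \ge 0$. Then \eqref{eq:norm} is valid also for $r=\infty$.

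We write $z = x_\kappa \in \R^n$ and let $x'$ be the remaining variables. Cubes in $\R^n$ are called $P$, and rectangles in $x'$ are called $J$ or $L$. We split $J = J_- \times J_+$ into the factors with $i<\kappa$ and with $i>\kappa$. A general rectangle is written $J \times P$.

\subsection{Dyadic notation}
In each variable fix finitely many dyadic grids such that every cube lies in a dyadic cube of comparable size. This gives finitely many product grids. For a dyadic rectangle $J$ and $k \in \N^{t-1}$, let $J^{(k)}$ be the rectangle obtained by going up $k_i$ generations in the variable $i$. We put $|k| = \sum_i k_i$. By $h_J$ we mean a tensor product of cancellative $L^2$ normalised Haar functions. The finite sums over the types of Haar functions are suppressed.

\subsection{Weights}
We use the geometric means $u_R = \exp \ave{\log u}_R$ and $u_J(z) = \exp \ave{\log u(\cdot,z)}_J$. Since $v \in \calA_{\vec q}$, $1/u \in \calA_{\vec p\,'}$ and $1/v \in \calA_{\vec q\,'}$, the results below hold for $Y$, $X'$ and $Y'$ as well.

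\begin{lem}\label{lem:weights}
There is $\delta>0$ such that the following hold.
\begin{enumerate}
\item[(a)] We have $\|1_R\|_X \sim |R|^{1/\vec p} u_R$, $\|1_R\|_{X'} \sim |R|^{1/\vec p\,'} u_R^{-1}$ and $\ave{|\log u - \log u_R|}_R \lesssim 1$.
\item[(b)] We have $\|1_E\|_X \lesssim (|E|/|R|)^\delta \|1_R\|_X$ for all measurable $E \subset R$.
\item[(c)] Let $\mathsf A$ be bounded on $L^2(w)$ for all $w \in A_2(\R^n)$, with a bound increasing in $[w]_{A_2}$. Then $\mathsf A$, acting in $z$, is bounded on $X$.
\end{enumerate}
\end{lem}
\begin{proof}
The boundedness of $M$ on $X$ gives $\|1_R\|_X \|1_R\|_{X'} \lesssim |R|$. By H\"older's and Jensen's inequalities, $\|1_R\|_X \ge |R|^{1/\vec p} \ave{u}_R \ge |R|^{1/\vec p} u_R$, and similarly for $X'$. So all these inequalities can be reversed up to constants. Since $|\log a| \le a + 1/a$, we get (a).

For non-zero $g \in X'$ let $\calR g = \sum_{j \ge 0} (2\|M\|_{X' \to X'})^{-j} M^j |g|$ be the Rubio de Francia majorant. Then $|g| \le \calR g$, $\|\calR g\|_{X'} \le 2\|g\|_{X'}$ and $M \calR g \lesssim \calR g$. The reverse H\"older inequality on rectangles gives $\int_E |g| \lesssim (|E|/|R|)^\delta \int_R \calR g$, and (b) follows by duality.

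Define $\calR f$ similarly for $f \in X$. Then $w = \calR g/\calR f$ is an $A_2$ weight in $z$, uniformly in $x'$. Hence
$$
\int |\mathsf A f| |g| \lesssim \Big( \int |f|^2 w \Big)^{1/2} \Big( \int |g|^2 w^{-1} \Big)^{1/2} \le \int \calR f\, \calR g,
$$
which proves (c).
\end{proof}

For a family of functions $a = (a_J(z))$ indexed by a product grid, let $\|a\|_{\vec s,p}$ be its norm in
$$
\ell^{s_1} \cdots \ell^{s_{\kappa-1}}\, L^p_z\, \ell^{s_{\kappa+1}} \cdots \ell^{s_t}.
$$
The next lemma is a variant of the Hardy--Littlewood embedding. For related estimates on rectangles see \cite{TY}.

\begin{lem}\label{lem:embed}
Let $p_i<s_i<\infty$ for $i \ne \kappa$. There is $\varepsilon>0$ such that for all $k \in \N^{t-1}$ the functions
$$
a_J(z) = |J|^{1/\vec p}\, u_J(z)\, \ave{|\Phi(\cdot,z)|}_{J^{(k)}}
$$
satisfy $\|a\|_{\vec s,p_\kappa} \lesssim 2^{-\varepsilon|k|} \|\Phi\|_X$.
\end{lem}
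\begin{proof}
In one variable, for $s>p$ and $\varphi \ge 0$, we have
$$
\sum_I \big(|I|^{1/p} \ave{\varphi}_I\big)^s \lesssim \sum_{j \in \Z} 2^{js} |\{M\varphi>2^j\}|^{s/p} \lesssim \|\varphi\|_p^s.
$$
To see this, group the cubes by the size of $\ave{\varphi}_I$ and sum a geometric series inside each maximal cube. We iterate this with Minkowski's inequality. It follows that $c_J(z) = |J|^{1/\vec p} \ave{(uM\Phi)(\cdot,z)}_J$ satisfies $\|c\|_{\vec \sigma,p_\kappa} \lesssim \|\Phi\|_X$ whenever $p_i<\sigma_i \le \infty$.

We have $\ave{|\Phi(\cdot,z)|}_{J^{(k)}} \le M\Phi(x',z)$ for almost all $z$ and $x' \in J^{(k)}$. Jensen's inequality therefore gives $a_J \le c_J$. Next apply Lemma \ref{lem:weights}(a),(b) to $J \times P \subset J^{(k)} \times P$, and let $P$ shrink to $z$. This gives
$$
|J|^{1/\vec p} u_J(z) \lesssim 2^{-\delta|k|} |J^{(k)}|^{1/\vec p} u_{J^{(k)}}(z),
$$
and so $a_J \lesssim 2^{-\delta|k|} c_{J^{(k)}}$. Choose $\theta>0$ with $(1-\theta)s_i>p_i$ for all $i \ne \kappa$. By H\"older's inequality,
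$$
\|a\|_{\vec s,p_\kappa} \le \|a\|_{(1-\theta)\vec s,p_\kappa}^{1-\theta} \|a\|_{\vec\infty,p_\kappa}^{\theta} \lesssim 2^{-\theta\delta|k|} \|\Phi\|_X. \qedhere
$$
\end{proof}

\subsection{Oscillation norms}
Testing the commutator gives direct access only to the tensor oscillation
$$
\osc_\otimes(b,R) = \sup \Big\{ \frac{|\langle b, \varphi_1 \otimes \cdots \otimes \varphi_t \rangle|}{|R|} \colon |\varphi_i| \le 1_{I_i},\ \int \varphi_i = 0 \Big\} \le \osc(b,R).
$$
Define $\omega_\otimes$ and $\|b\|_\otimes$ like $\omega$ and $\|b\|_{X,Y}$, with $\osc_\otimes$ in place of $\osc$. By Lemma \ref{lem:weights}(a),
\begin{equation}\label{eq:omega}
\omega(R) \sim \frac{|R| \osc(b,R)}{\|1_R\|_X \|1_R\|_{Y'}} \sim \frac{\osc(b,R)}{|R|^{1/\vec p-1/\vec q}\, \nu_R},
\end{equation}
and the same holds for $\omega_\otimes$.

A \emph{testing family} is a finite collection of rectangles $R_P = J_P \times P$ from one product grid, with two properties. All $J_P$ have the same part $J_-$, and the cubes $P$ have pairwise disjoint subsets $E_P$ with $|E_P| \ge |P|/2$.

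\begin{lem}\label{lem:test}
\textup{(a)} We have $\|b\|_{X,Y} \lesssim \sup \|(\omega(R_P))_P\|_{\ell^r}$, where the supremum is over all testing families. The same holds for $\|b\|_\otimes$ and $\omega_\otimes$.

\textup{(b)} For every testing family, all $\alpha_P \ge 0$ and every $A \ge 1$,
$$
\Big\| \sum_P \alpha_P \frac{1_{AR_P}}{\|1_{R_P}\|_X} \Big\|_X \lesssim_A \|\alpha\|_{\ell^{p_\kappa}}.
$$
\end{lem}
\begin{proof}
(a) If $R \subset R'$ have comparable side lengths, then $\omega(R) \lesssim \omega(R')$, and likewise for $\omega_\otimes$. So we may work in one product grid. This settles the case $r=\infty$.

Let $r<\infty$ and fix $J_-$. By monotone convergence it suffices to estimate $m = \max_P 1_P |P|^{-1/r} \omega(R_P)$ for finitely many cubes $P$. Let $\Omega_j = \{m>4^j\}$. This set is the union of the maximal cubes with $|P|^{-1/r}\omega(R_P)>4^j$. Call such a cube good if $E_P = P \setminus \Omega_{j+1}$ has measure at least $|P|/2$. The other maximal cubes have total measure at most $2|\Omega_{j+1}|$. A cube is good for at most one $j$, and the sets $E_P$ are disjoint. Finally,
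$$
\sum_j 4^{jr} |\Omega_j| \le \sum_{P \text{ good}} \omega(R_P)^r + 2 \cdot 4^{-r} \sum_j 4^{jr} |\Omega_j|,
$$
and the last term can be absorbed.

(b) Let $g \in X'$ and $\varphi = Mg/u$. By Lemma \ref{lem:weights}(a) and Jensen's and H\"older's inequalities,
$$
\frac{1}{\|1_{R_P}\|_X} \int_{AR_P} |g| \lesssim |R_P|^{1/\vec p\,'} u_{R_P}^{-1} \inf_{R_P} Mg \le |R_P|^{1/\vec p\,'} \ave{\varphi}_{R_P} \le |P|^{1/p_\kappa'} \ave{\Theta}_P.
$$
Here $\Theta(z)$ is $|J_-|^{1/\vec p\,'}$ times the average over $J_-$ of the mixed norm of $\varphi$ in the variables $i>\kappa$. Minkowski's and H\"older's inequalities give $\|\Theta\|_{p_\kappa'} \le \|\varphi\|_{\vec p\,'} \lesssim \|g\|_{X'}$. Using the sets $E_P$, we have $\sum_P |P| \ave{\Theta}_P^{p_\kappa'} \lesssim \|\Theta\|_{p_\kappa'}^{p_\kappa'}$. The claim follows by duality.
\end{proof}

\section{A one-parameter estimate}
In this section we work in $\R^n$, and $M$ is the Hardy--Littlewood maximal operator. We call $W \ge 0$ a \emph{majorant} for $\beta$ if
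$$
|\{z \in P \colon W(z) < \osc(\beta,P)\}| \le 2^{-n-3} |P| \quad \text{for all cubes } P.
$$

\begin{prop}\label{prop:one}
Let $T$ be a CZO. There are operators $\mathsf A$ and $\mathsf B$, depending only on $T$ and satisfying the hypothesis of Lemma \ref{lem:weights}\textup{(c)}, such that
$$
|\langle [T,\beta]F,G \rangle| \lesssim \int W \cdot \mathsf A F \cdot \mathsf B G
$$
whenever $\beta \in L^s_{\loc}$ with $s>1$, $W$ is a majorant for $\beta$, and $F,G \in L^\infty_c$.
\end{prop}
\begin{proof}
We use Hyt\"onen's representation theorem and the standard bounds for dyadic shifts \cite{Hy1, Hy2} in the following form. We have $T = C\,\E U$ weakly on $L^a$, $1<a<\infty$. Here $U = \sum_K U_K$ is a shift, possibly a paraproduct, in a random dyadic grid, and its random complexity $k$ has finite moments of all orders. The kernel of $U_K$ is supported in $K \times K$, is bounded by $|K|^{-1}$, and is constant on products of dyadic cubes of side length $2^{-k-1}\ell(K)$. The operators $U$ and $U^*$ are of weak type $(1,1)$ with norm $\lesssim (1+k)^C$. They are bounded on $L^2(w)$ with norm $\lesssim (1+k)^C [w]_{A_2}$. Almost surely every compact set lies in a dyadic cube.

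Fix $U$ and put $\Gamma = \Gamma_U(F,G)$. Let $\Gamma^*(z) = \sup_{P \ni z} |\ave{\Gamma}_P|$, with the supremum over dyadic cubes.

\emph{Step 1: a pointwise bound for $\Gamma^*$.} The local terms cancel, so
$$
\int_P \Gamma = \int_P F\, U^*(G1_{P^c}) - \int_P G\, U(F1_{P^c}).
$$
On $P$ only the cubes $K \supsetneq P$ contribute to $U(F1_{P^c})$. All but $k$ of them give a constant. Hence $U(F1_{P^c})$ varies on $P$ by at most $2k \inf_P MF$. By the weak type bound, there is a set of positive measure in $P$ on which $|UF| \le 4\ave{|UF|}_P$ and $|U(F1_P)| \lesssim (1+k)^C \ave{|F|}_P$. Therefore
$$
|U(F1_{P^c})| \lesssim (1+k)^C \inf_P (MF+MUF) \quad \text{on } P.
$$
The same holds for $U^*$, and we get
\begin{equation}\label{eq:gammastar}
\Gamma^* \lesssim (1+k)^C (MF+MUF)(MG+MU^*G).
\end{equation}

\emph{Step 2: we have $|\int \beta\Gamma| \lesssim \int W\Gamma^*$.} Let $c = 2^{-n-2}$. For dyadic $P$ choose $\lambda_P \ge 0$ with
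$$
|P \cap \{\Gamma^*>\lambda_P\}| \le c|P| \le |P \cap \{\Gamma^* \ge \lambda_P\}|.
$$
The stopping cubes of $P$ are the maximal dyadic $P' \subset P$ for which either $\ave{|\beta-\ave{\beta}_P|}_{P'} > 4\osc(\beta,P)$, or $|\ave{\Gamma}_{P''}|>\lambda_P$ for some child $P''$ of $P'$. Their total measure is at most $|P|/4 + 2^n c|P| = |P|/2$.

By maximality, $|\ave{\Gamma}_{P'}| \le \lambda_P$ and $|\ave{\beta}_{P'}-\ave{\beta}_P| \lesssim \osc(\beta,P)$. Almost everywhere outside the stopping cubes we have $|\Gamma| \le \lambda_P$ and $|\beta-\ave{\beta}_P| \le 4\osc(\beta,P)$. Thus
$$
\Big| \int_P (\beta-\ave{\beta}_P)\Gamma \Big| \le C \osc(\beta,P)\lambda_P |P| + \sum_{P'} \Big| \int_{P'} (\beta-\ave{\beta}_{P'})\Gamma \Big|.
$$
Recall that $\int \Gamma = 0$, and iterate from a cube containing the support of $\Gamma$. The remainder tends to zero, because $\beta \in L^s_{\loc}$ and $\Gamma \in L^{s'}$. We obtain a sparse family of cubes $P$.

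On a subset of $P$ of measure at least $c|P|/2$ we have $W\Gamma^* \ge \osc(\beta,P)\lambda_P$. Consequently,
$$
\Big| \int \beta\Gamma \Big| \lesssim \sum_P |P| \ave{(W\Gamma^*)^{1/2}}_P^2 \lesssim \int \big( M (W\Gamma^*)^{1/2} \big)^2 \lesssim \int W\Gamma^*.
$$

\emph{Step 3.} Insert \eqref{eq:gammastar}, take expectations and use the Cauchy--Schwarz inequality. The claim follows with
$$
\mathsf A F = \big(\E\,(1+k)^C (MF+MUF)^2\big)^{1/2}
$$
and the corresponding $\mathsf B$ formed from $U^*$.
\end{proof}

\section{The Bloom type upper bound}\label{sec:upper}
\begin{prop}\label{prop:upper}
For all CZOs $T_i$ we have $\|C_b\|_{X \to Y} + \|b\|_{X,Y} \lesssim \|b\|_\otimes$.
\end{prop}
Since $\|b\|_\otimes \le \|b\|_{X,Y}$, this contains the upper bound of Theorem \ref{thm:main}.

\begin{proof}
By homogeneity we may assume $\|b\|_\otimes \le 1$. Then the functions
$$
m_{J_-}(z) = \sup_{P \ni z} \sup_{J_+} |P|^{-1/r} \omega_\otimes(J \times P)
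$$
satisfy $\|m_{J_-}\|_r \le 1$.

\subsection*{A positive form}
Fix a product grid, and let $\beta_J(z) = |J|^{-1/2} \langle b(\cdot,z),h_J \rangle$. By \eqref{eq:omega}, for every cube $P$ and every $z \in P$,
$$
\osc(\beta_J,P) \le 2\osc_\otimes(b,J \times P) \lesssim m_{J_-}(z) |J|^{1/\vec p-1/\vec q}\, \nu_{J \times P}.
$$
Lemma \ref{lem:weights}(a) gives $\ave{|\log \nu_J - \log \nu_{J \times P}|}_P \lesssim 1$. So, by Chebyshev's inequality,
$$
W_J(z) = C\, m_{J_-}(z) |J|^{1/\vec p-1/\vec q}\, \nu_J(z)
$$
is a majorant for $\beta_J$ if $C$ is large enough. We claim that for all $\Phi,\Psi \ge 0$ and $k,l \in \N^{t-1}$,
\begin{equation}\label{eq:key}
\sum_J |J| \int W_J(z) \ave{\Phi(\cdot,z)}_{J^{(k)}} \ave{\Psi(\cdot,z)}_{J^{(l)}} \ud z \lesssim 2^{-\varepsilon(|k|+|l|)} \|\Phi\|_X \|\Psi\|_{Y'}.
\end{equation}
Indeed,
$$
|J|W_J = C\, m_{J_-} \cdot |J|^{1/\vec p} u_J \cdot |J|^{1/\vec q\,'} v_J^{-1}.
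$$
For $i \ne \kappa$ choose $s_i \in (p_i,q_i)$, so that also $s_i'>q_i'$. Apply H\"older's inequality in the order $i = t, \ldots, 1$. Use the exponents $s_i,s_i'$ in the sums and $r,p_\kappa,q_\kappa'$ in the integral. Then \eqref{eq:key} follows from Lemma \ref{lem:embed} for $X$ and for $Y'$.

\subsection*{The bound for the commutator}
Let $f,g \in L^\infty_c$. From now on $S$ runs over the subsets of $\{i \colon i \ne \kappa\}$. Put
$$
b_{x',y'}(z) = \sum_S (-1)^{|S|} b(x_S,y_{S^c},z).
$$
We first note that
\begin{equation}\label{eq:kernel}
|\langle C_b f,g \rangle| \le \iint \prod_{i \ne \kappa} |K_i(x_i,y_i)| \, \big| \langle [T_\kappa,b_{x',y'}] f(y',\cdot), g(x',\cdot) \rangle \big| \ud y' \ud x'.
\end{equation}
If the $T_i$, $i \ne \kappa$, are replaced by their truncations, this follows from Fubini's theorem. Each $T_i$ is a weak limit of a sequence of its truncations, plus multiplication by a bounded function \cite[Chapter I, \S7]{St}. The truncations are uniformly bounded on every $L^a$, $1<a<\infty$, and the multiplication does not contribute to the commutator. So we may pass to the limit in one variable at a time.

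Summing over the finitely many product grids, we have
$$
\prod_{i \ne \kappa} |K_i(x_i,y_i)| \lesssim \sum_{\text{grids}} \sum_J \frac{1_J(x')1_J(y')}{|J|}.
$$
Fix $J = \prod_{i \ne \kappa} I_i$. For $x',y' \in J$ the function $b_{x',y'}$ does not change if $b$ is replaced by
\begin{equation}\label{eq:haar}
\prod_{i \ne \kappa} (1-E_{I_i}) b = \sum_{L \subset J} |L|^{1/2} h_L(x') \beta_L(z).
\end{equation}
The series converges in $L^s(J \times P)$ for every cube $P$. The functions $\Gamma_{T_\kappa}(f(y',\cdot),g(x',\cdot))$ are supported in a fixed cube and uniformly bounded in $L^{s'}$. Hence we may estimate term by term.

Let $\Phi = \mathsf A f$ and $\Psi = \mathsf B g$, where the operators of Proposition \ref{prop:one} act in $z$. The contribution of a fixed triple $(J,S,L)$ to \eqref{eq:kernel} is dominated by
$$
\frac{1}{|J|} \int_J \int_J 1_L(x_S,y_{S^c}) \int W_L(z) \Phi(y',z) \Psi(x',z) \ud z \ud y' \ud x'.
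$$
Here $y'$ ranges over a rectangle $L^{(k)}$ with $k$ supported in $S$, and $x'$ ranges over $L^{(l)}$ with $l$ supported in $S^c$. We have $J = L^{(k+l)}$ and $|L^{(k)}||L^{(l)}| = |J||L|$. The expression therefore equals
$$
|L| \int W_L(z) \ave{\Phi(\cdot,z)}_{L^{(k)}} \ave{\Psi(\cdot,z)}_{L^{(l)}} \ud z.
$$
Sum over $L$ using \eqref{eq:key}, and then over $k$, $l$, $S$ and the grids. By Lemma \ref{lem:weights}(c),
$$
|\langle C_b f,g \rangle| \lesssim \|\Phi\|_X \|\Psi\|_{Y'} \lesssim \|f\|_X \|g\|_{Y'}.
$$

\subsection*{The bound for the full oscillation}
Let $(R_P)$ be a testing family. By \eqref{eq:haar} and the majorant property,
$$
|R_P| \osc(b,R_P) \lesssim \sum_{L \subset J_P} |L||P| \osc(\beta_L,P) \lesssim \sum_{L \subset J_P} |L| \int_{E_P} W_L.
$$
For $\alpha_P,\gamma_P \ge 0$ apply \eqref{eq:key} with $k=l=0$ to
$$
\Phi = \sum_P \alpha_P \frac{1_{J_P \times E_P}}{\|1_{R_P}\|_X}, \qquad \Psi = \sum_P \gamma_P \frac{1_{J_P \times E_P}}{\|1_{R_P}\|_{Y'}}.
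$$
Together with \eqref{eq:omega} and Lemma \ref{lem:test}(b), this gives
$$
\sum_P \alpha_P \gamma_P\, \omega(R_P) \lesssim \|\alpha\|_{\ell^{p_\kappa}} \|\gamma\|_{\ell^{q_\kappa'}}.
$$
Since $1/p_\kappa + 1/q_\kappa' = 1/r'$, we get $\|(\omega(R_P))\|_{\ell^r} \lesssim 1$. Lemma \ref{lem:test}(a) ends the proof.
\end{proof}

\section{The lower bound}\label{sec:lower}
We begin with an exact factorisation. It has no error term, so it can be tensorised directly.

\begin{lem}\label{lem:fact}
Let $T$ be a non-degenerate CZO on $\R^n$. There is $A \ge 1$ with the following property. If $I$ is a cube, $|\varphi| \le 1_I$ and $\int \varphi = 0$, then
$$
\varphi = \Gamma_T(F^1,G^1) + \Gamma_T(F^2,G^2), \qquad |F^j|+|G^j| \lesssim 1_{AI}.
$$
\end{lem}
\begin{proof}
Let $y_0$ be the centre of $I$, and let $A_0$ be large. Choose $x_0$ with $|x_0-y_0|>A_0\ell(I)$ and $|K(x_0,y_0)| \gtrsim (A_0\ell(I))^{-n}$. The size estimate forces $|x_0-y_0| \sim A_0\ell(I)$. Let $\wt I$ be the translate of $I$ centred at $x_0$. By the H\"older estimates we can fix $A_0$ so that $K_0 = K/K(x_0,y_0)$ satisfies $|K_0-1| \le 1/6$ on $\wt I \times I$.

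On the bounded functions on $I \cup \wt I$ with integral zero, define
$$
\mathsf D\psi = \frac{\Gamma_T(\psi 1_I,1_{\wt I}) - \Gamma_T(1_I,\psi 1_{\wt I})}{K(x_0,y_0)|I|}.
$$
Then $\mathsf D\psi$ is supported in $I \cup \wt I$ and has integral zero. For $y \in I$ and $x \in \wt I$,
\begin{align*}
\mathsf D\psi(y) &= \frac{1}{|I|} \int_{\wt I} K_0(x,y)(\psi(y)-\psi(x)) \ud x, \\
\mathsf D\psi(x) &= \frac{1}{|I|} \int_I K_0(x,y)(\psi(x)-\psi(y)) \ud y.
\end{align*}
If $K_0$ is replaced by $1$, we get the operator $1+E$, where $E\psi = \ave{\psi}_I 1_I + \ave{\psi}_{\wt I} 1_{\wt I}$. Its inverse $1-E/2$ has norm at most $3/2$, while $\|\mathsf D-(1+E)\| \le 1/3$. Thus $\mathsf D$ is invertible, and $\varphi = \mathsf D\psi$ with $\|\psi\|_\infty \le 3$. Finally, $|K(x_0,y_0)||I| \sim 1$.
\end{proof}

\begin{prop}\label{prop:lower}
If all $T_i$ are non-degenerate, then $\|b\|_\otimes \lesssim \|C_b\|_{X \to Y}$.
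\end{prop}
\begin{proof}
We have $\Gamma(\bigotimes_i F_i, \bigotimes_i G_i) = \bigotimes_i \Gamma_{T_i}(F_i,G_i)$. Apply Lemma \ref{lem:fact} to each factor of a test function $\varphi_1 \otimes \cdots \otimes \varphi_t$, and pick the largest of the $2^t$ resulting terms. For every rectangle $R$ this gives $f_R$ and $g_R$ with
$$
|f_R|, |g_R| \le 1_{AR}, \qquad \langle C_b f_R,g_R \rangle \gtrsim |R| \osc_\otimes(b,R).
$$
Let $(R_P)$ be a testing family, let $\alpha_P,\gamma_P \ge 0$, and let $\epsilon_P$ be independent random signs. Put
$$
f = \sum_P \epsilon_P \alpha_P \frac{f_{R_P}}{\|1_{R_P}\|_X}, \qquad g = \sum_P \epsilon_P \gamma_P \frac{g_{R_P}}{\|1_{R_P}\|_{Y'}}.
$$
By \eqref{eq:omega} and Lemma \ref{lem:test}(b),
$$
\sum_P \alpha_P \gamma_P\, \omega_\otimes(R_P) \lesssim \E \langle C_b f,g \rangle \lesssim \|C_b\|_{X \to Y} \|\alpha\|_{\ell^{p_\kappa}} \|\gamma\|_{\ell^{q_\kappa'}}.
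$$
We conclude by duality and Lemma \ref{lem:test}(a).
\end{proof}

Propositions \ref{prop:upper} and \ref{prop:lower} prove Theorem \ref{thm:main}.

\section{Two critical indices}\label{sec:neg}
The main step towards Theorem \ref{thm:neg} is the unweighted bi-parameter case.

\begin{prop}\label{prop:plane}
Let $t=2$, $n_1=n_2=1$ and $1/r_i = 1/q_i-1/p_i \ge 0$ for $i=1,2$. There is $\theta<1$ such that for every $d \ge 1$ some finite sum $b$ of tensor products of Schwartz functions satisfies
$$
\|C_b^H\|_{L^{\vec p} \to L^{\vec q}} \lesssim d^{\theta/2-1/r_2}, \qquad \|C_b^D\|_{L^{\vec p} \to L^{\vec q}} \gtrsim d^{1/2-1/r_2}.
$$
\end{prop}
No weights appear before Subsection \ref{ss:weights}. Until then the letters $v,w,c$ denote vertices.

\subsection{The tree}
The following model is a version of the constructions in \cite{LPR, DPV}. Lemma \ref{lem:Q} and Lemma \ref{lem:B}(a) are essentially contained in those papers. We give short proofs in the form that we need.

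Let $V$ be the binary tree with root $o$ and leaves $\ell$ at depth $d$. We write $|v|$ for the depth of $v$, and $V_v$ for the subtree rooted at $v$. List $V$ twice in depth-first order, each vertex before its descendants. The left child comes first in the order $\prec_1$, and the right child comes first in the order $\prec_2$. Each $V_v$ is an interval in both lists, and incomparable vertices appear in opposite orders.

We work on $\T^V \times \T^V$, with coordinates $(\zeta,\eta)$ and frequencies $k=(k_1,k_2)$. We write $k_i>0$ if the last non-zero entry of $k_i$ in the order $\prec_i$ is positive. A function is \emph{analytic} if all its frequencies satisfy $k_1,k_2 \ge 0$. Let $\Delta_v^i$ project onto the frequencies for which the last non-zero entry of $k_i$ is at $v$. The case $k_i=0$ is assigned to $o$. Then
$$
E_\ell = \sum_{v_1 \preceq_1 \ell} \sum_{v_2 \preceq_2 \ell} \Delta^1_{v_1} \Delta^2_{v_2}
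$$
is a conditional expectation.

Let $\chi_\ell$ be the indicator of the event that $\operatorname{Re} \zeta_v \bar\eta_v>0$ for all $d$ strict ancestors $v$ of $\ell$. Define
$$
Z = \sum_\ell \chi_\ell, \qquad B_\ell = \chi_\ell \zeta_\ell \eta_\ell, \qquad B = \sum_\ell B_\ell.
$$
For fixed $\zeta$, the distributions of $Z$ and $B$ in $\eta$ do not depend on $\zeta$. So their norms in $L^{a_1}_\zeta L^{a_2}_\eta$ equal their $L^{a_2}$ norms.

The variable $Z = Z_d$ is a critical branching process. With probability $1/2$ the variable $Z_{d+1}$ is zero, and otherwise it is the sum of two independent copies of $Z_d$. Thus $\E Z = 1$, and the survival probabilities satisfy $\pi_{d+1} = \pi_d-\pi_d^2/2$, whence $\pi_d \lesssim 1/d$. Induction also gives $\E Z^m \lesssim_m d^{m-1}$ for integers $m \ge 1$. By H\"older's inequality on $\{Z>0\}$, the last bound holds for all $m>0$. We conclude that, for $1<a<\infty$,
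\begin{equation}\label{eq:moments}
\|Z\|_a \lesssim d^{1-1/a}, \qquad \|B\|_a \sim d^{1/2-1/a}.
\end{equation}
The upper bound for $B$ is Khintchine's inequality. The lower bound follows from $1 = \|B\|_2^2 \le \|B\|_a \|B\|_{a'}$.

Let $Q(f,g) = \sum_\ell \int \chi_\ell\, E_\ell f\, \overline{E_\ell g}$ and $Q(f) = Q(f,f)$.

\begin{lem}\label{lem:Q}
We have $Q(f) \lesssim d\|f\|_2^2$. If $f$ is analytic, then $Q(f) \lesssim \|f\|_2^2$.
\end{lem}
\begin{proof}
Let $f_v$ be the sum of $\Delta^1_{v_1}\Delta^2_{v_2} f$ over the pairs $(v_1,v_2)$ whose last common ancestor is $v$. These functions are orthogonal, and $E_\ell f_v = 0$ unless $\ell \in V_v$.

Let $c$ be a child of $v$, and let $\ell \in V_c$. In each of the above pairs some $v_i$ lies outside $V_c$. If the term survives $E_\ell$, then this $v_i$ satisfies $v_i \prec_i c$. Hence $E_\ell f_v = E_\ell(f_c'+f_c'')$. Here $f_c'$ collects the pairs with $v_2 \prec_2 c$, and $f_c''$ collects the remaining pairs with $v_1 \prec_1 c$. The function $f_c'$ is independent of the variables $\eta$ indexed by $V_c$, and $f_c''$ is independent of the variables $\zeta$ indexed by $V_c$.

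If $\varphi$ has one of these two independence properties and $w \in V_c$, then
\begin{equation}\label{eq:decay}
\sum_{\ell \in V_w} \int \chi_\ell |E_\ell \varphi|^2 \le 2^{d-|w|}\, 2^{-(d-|c|)} \|\varphi\|_2^2 = 2^{|c|-|w|} \|\varphi\|_2^2.
\end{equation}
Indeed, each condition in $\chi_\ell$ indexed by $V_c$ integrates to $1/2$. Taking $w=c$ gives $Q(f_v) \lesssim \|f_v\|_2^2$, a bound which is trivial when $v$ is a leaf. Also $Q(f_v,f_w)=0$ for incomparable $v,w$. Thus $f^j = \sum_{|v|=j} f_v$ satisfies $Q(f^j) \lesssim \|f^j\|_2^2$, and the first claim follows.

Now let $f$ be analytic and $w \in V_c$. Split $f_c'$ according to whether $v_1$ comes before $V_w$, lies in $V_w$, or comes after $V_w$. The last part is annihilated by $E_\ell$ for $\ell \in V_w$.

The first part is independent of all variables indexed by $V_w$, and the integral of $\chi_\ell \overline{E_\ell f_w}$ in these variables vanishes. To see this, note that the frequencies of $\chi_\ell$ have the form $(k_1,-k_1)$, with $k_1$ supported on a path. On a path the two orders agree. On the other hand, the restrictions to $V_w$ of the frequencies of $f_w$ are positive in both orders.

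So only the middle part $\varphi_w'$ contributes to $Q(f_c',f_w)$. Treat $f_c''$ symmetrically, with middle part $\varphi_w''$. By \eqref{eq:decay},
$$
|Q(f_v,f_w)| \lesssim 2^{(|v|-|w|)/2} \big( \|\varphi_w'\|_2 + \|\varphi_w''\|_2 \big) \|f_w\|_2.
$$
For fixed $v$ and fixed $|w|$ the $\varphi_w'$ are orthogonal parts of $f_v$, and so are the $\varphi_w''$. Therefore $|Q(f^j,f^{j+m})| \lesssim 2^{-m/2} \|f^j\|_2 \|f^{j+m}\|_2$. Summing over $j$ and $m$ gives the second claim.
\end{proof}

\begin{lem}\label{lem:B}
\textup{(a)} For analytic polynomials $f,g$ we have $|\int fg\bar B| \lesssim \|f\|_2\|g\|_2$.

\textup{(b)} There is $B^\flat$ with $\|B^\flat\|_\infty \lesssim d^{1/2}$ which has the same Fourier coefficients as $B$ on $\{k_1,k_2 \ge 0\}$.
\end{lem}
\begin{proof}
For analytic polynomials we have $E_\ell(fg) = E_\ell f\, E_\ell g$. Hence $|\int fg\bar B| \le Q(f)^{1/2}Q(g)^{1/2}$, and (a) follows.

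For (b), let $f$ be an analytic polynomial. Put $g_\ell = \Delta^1_\ell\Delta^2_\ell f$ and $\Sigma = (\epsilon + \sum_\ell |g_\ell|^2)^{1/2}$. Since $1 \le E_\ell(\Sigma^{1/2}) E_\ell(\Sigma^{-1/2})$, Lemma \ref{lem:Q} gives
\begin{align*}
\Big| \int f\bar B \Big| \le \sum_\ell \int \chi_\ell |g_\ell| &\le \sum_\ell \int \chi_\ell |g_\ell| \Sigma^{-1/2} E_\ell(\Sigma^{1/2}) \\
&\le \|\Sigma\|_1^{1/2}\, Q(\Sigma^{1/2})^{1/2} \lesssim d^{1/2} \|\Sigma\|_1.
\end{align*}
In each list $f$ is a Hardy martingale. By \cite{Bo1, Ga}, changing the signs of the differences of a Hardy martingale changes its $L^1$ norm by at most an absolute factor. Apply this in both lists and use Khintchine's inequality. We get $\|\Sigma\|_1 \lesssim \epsilon^{1/2} + \|f\|_1$. Let $\epsilon \to 0$ and use the Hahn--Banach theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:plane}}
We pass to the plane by substituting lacunary frequencies, as in \cite{Bo2, DPV}. For an integer $L \ge 2$ let $\calK = \{1,\ldots,L\}^V \times \{1,\ldots,L\}^V$. Let $\wt F$ be the Fej\'er mean of $F$, obtained by multiplying $\widehat F(k)$ by $|\calK \cap (\calK-k)|/|\calK|$. It does not increase mixed norms, and it converges to $F$ in $L^a$, $a<\infty$, as $L \to \infty$.

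Given numbers $N_{i,v}>0$ and a trigonometric polynomial $F$, put
$$
F^N(x) = F\big( (e^{\ii N_{1,v}x_1})_v, (e^{\ii N_{2,v}x_2})_v \big), \qquad Nk = (N_1 \cdot k_1, N_2 \cdot k_2).
$$
By $N \to \infty$ we mean that $N_{i,o}$ and all ratios of $\prec_i$-consecutive numbers tend to infinity. Let $\psi$ be a tensor product of Schwartz functions. By the Riemann--Lebesgue lemma and uniform approximation by polynomials,
\begin{equation}\label{eq:equi}
\lim_{N \to \infty} \|F^N\psi\|_{\vec a} = \|F\|_{L^{a_1}_\zeta L^{a_2}_\eta} \|\psi\|_{\vec a}
\end{equation}
for finite exponents. If an exponent is infinite, the corresponding upper bound for the upper limit still holds.

Fix a non-zero Schwartz function $\phi_0$ with spectrum in $[-1,0]$, and let $\phi = \phi_0 \otimes \phi_0$. Our symbol is
$$
b = \wt B^N \phi.
$$
First $L$ and then $N$ will be chosen large, depending on $d$.

\subsubsection*{The upper bound}
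Let $P_+$ and $P_-$ be the Fourier projections onto the quadrants $(0,\infty)^2$ and $(-\infty,0)^2$. For large $N$ the spectrum of $b$ lies in $(0,\infty)^2$. Therefore
$$
C_b^H = -4P_+ b P_- = -4 P_+ \wt B^N P_- \phi P_-.
$$
Let $f = P_-f$ and $g = P_+g$ be in $L^2(\R^2)$. For $\xi \in \R^2$ let $f_\xi$ be the polynomial with the coefficients $\widehat f(\xi+Nk)$, $k \in \calK$, and define $g_\xi$ similarly. With the unitary Fourier transform,
$$
\int_{\R^2} \wt B^N f \bar g = \frac{1}{|\calK|} \int_{\R^2} \Big( \int B f_\xi \overline{g_\xi} \Big) \ud\xi.
$$
For large $N$ the maps $k_i \mapsto N_i \cdot k_i$ preserve the order on $\{1,\ldots,L\}^V$. Let $k_i^0$ be the largest element with $\xi_i + N_i \cdot k_i^0 \le 0$. If there is none, then $f_\xi=0$. If $e$ is the character with frequency $k^0$, then $e\overline{f_\xi}$ and $\bar e g_\xi$ are analytic. By Lemma \ref{lem:B}(a), the inner integral is $\lesssim \|f_\xi\|_2\|g_\xi\|_2$. The Cauchy--Schwarz inequality in $\xi$ now gives
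\begin{equation}\label{eq:L2}
\|C_b^H\|_{L^2 \to L^2} \lesssim 1.
\end{equation}

Choose $\theta<1$ so close to $1$ that the exponents defined by
$$
\frac{1}{p_i} = \frac{1-\theta}{2} + \frac{\theta}{\hat p_i}, \qquad \frac{1}{q_i} = \frac{1-\theta}{2} + \frac{\theta}{\hat q_i}
$$
lie in $(1,\infty)$. Then $1/\hat q_i - 1/\hat p_i = 1/(\theta r_i)$. We claim that, for large $N$,
\begin{equation}\label{eq:crude}
\|C_b^H\|_{L^{\hat p_1}L^{\hat p_2} \to L^{\hat q_1}L^{\hat q_2}} \lesssim d^{1/2-1/(\theta r_2)}.
\end{equation}
The projections $P_\pm$ are bounded on mixed-norm spaces, so H\"older's inequality bounds the left side by $\|b\|_{\theta\vec r}$. If $r_2<\infty$, we conclude by \eqref{eq:equi} and \eqref{eq:moments}. If $r_2=\infty$, we first replace $B$ by $B^\flat$ in $P_+bP_-$. This does not change the operator, because every frequency of the difference is negative in one of the two variables. Then we use $\|B^\flat\|_\infty \lesssim d^{1/2}$.

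The Riesz--Thorin theorem for mixed norms \cite{BP}, applied to \eqref{eq:L2} and \eqref{eq:crude}, gives the required bound $d^{\theta/2-1/r_2}$.

\subsubsection*{The lower bound}
Let $\epsilon = (\epsilon_1,\epsilon_2) \in \{-1,1\}^2$. We define a multiplier $T_i^\epsilon$ on the frequencies with $k_i \ne 0$. If the last non-zero entry of $k_i$ is $k_{i,v}$, its value is $|k_{i,v}|^{\ii}$ when $v$ is not a leaf, and $\epsilon_i|k_{i,v}|^{\ii}$ when $v$ is a leaf. Put
$$
F = (\zeta_o\eta_o)^L \wt Z, \qquad G^\epsilon = [T_1^\epsilon,[T_2^\epsilon,\wt B]]F.
$$
All frequencies of $F$ have non-zero entries at the root and zero entries at the leaves. Hence $G^\epsilon$ is well defined, and $T_i^\epsilon F$ does not depend on $\epsilon$. It follows that
$$
\frac14 \sum_\epsilon \epsilon_1\epsilon_2 G^\epsilon = \frac14 \sum_\epsilon \epsilon_1\epsilon_2 T_1^\epsilon T_2^\epsilon(\wt B F) = (\zeta_o\eta_o)^L \sum_\ell \wt{B_\ell}\, E_\ell \wt Z.
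$$

If $w$ is incomparable with $\ell$, then $E_\ell$ integrates out one of $\zeta_w,\eta_w$. So on $\{\chi_\ell=1\}$ each of the $d$ subtrees branching off the path to $\ell$ contributes exactly $1$ to $E_\ell Z$. Thus $E_\ell Z = d+1$ there, and the last sum tends to $(d+1)B$ in every $L^a$, $a<\infty$, as $L \to \infty$. By \eqref{eq:moments} we can fix $L$ and $\epsilon$ with
$$
\|G^\epsilon\|_{L^{q_1}_\zeta L^{q_2}_\eta} \gtrsim d^{3/2-1/q_2}, \qquad \|F\|_{L^{p_1}_\zeta L^{p_2}_\eta} \lesssim d^{1-1/p_2}.
$$

Now let $N \to \infty$ through values for which $N_{i,v}^{\ii} = \epsilon_i$ at the leaves and $N_{i,v}^{\ii}=1$ elsewhere. Then $|N_i \cdot k_i|^{\ii}$ tends to the value of $T_i^\epsilon$ at $k_i$. If $\psi$ is $\phi_0$ or $\phi_0^2$, then
$$
|D|^{\ii}(e^{\ii\tau x}\psi) = |\tau|^{\ii} e^{\ii\tau x}(\psi+o(1)), \qquad |\tau| \to \infty,
$$
where $o(1)$ is in the Schwartz topology. Hence $\|C_b^D(F^N\phi) - (G^\epsilon)^N\phi^2\|_{\vec q} \to 0$. By \eqref{eq:equi}, for large $N$,
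$$
\|C_b^D\|_{L^{\vec p} \to L^{\vec q}} \gtrsim d^{3/2-1/q_2}\, d^{-1+1/p_2} = d^{1/2-1/r_2}. \qed
$$

\subsection{Proof of Theorem \ref{thm:neg}}\label{ss:weights}
Place the symbol of Proposition \ref{prop:plane} in the variables $x_j,x_k$, and multiply it by $\beta_0(x_i)$ in all other variables. By Remark \ref{rem:rankone}, we get symbols $b$ on $\R^t$ for which the unweighted ratio $\|C_b^D\|/\|C_b^H\|$ is as large as we wish. Fix one of them.

If $\psi$ is a Schwartz function or $\beta_0$, then
$$
\frac{|\psi(x)-\psi(y)|}{|x-y|} \lesssim_\psi \frac{1}{(1+|x|)(1+|y|)}.
$$
So the kernel of $C_b^H$ is bounded by a multiple of $\rho(x)\rho(y)$, where $\rho(x) = \prod_i (1+|x_i|)^{-1}$.

Let $x^0$ be a Lebesgue point of $\log u$ and $\log v$. Put $u_\varepsilon(x) = u(x^0+\varepsilon x)/u(x^0)$, define $v_\varepsilon$ similarly, and let $X_\varepsilon$ and $Y_\varepsilon$ be the corresponding spaces. Lemma \ref{lem:weights} holds for them with uniform constants. Moreover, $\log u_\varepsilon$ and $\log v_\varepsilon$ tend to $0$ in $L^1_{\loc}$ as $\varepsilon \to 0$.

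Fix a rectangle $R$ and $\tau>0$. The set $E = R \cap \{|v_\varepsilon-1|>\tau\}$ has measure tending to zero. Hence $\|1_E\|_{Y_\varepsilon} \to 0$ by Lemma \ref{lem:weights}(a),(b), and it follows that $\|(v_\varepsilon-1)1_R\|_{\vec q} \to 0$. The same holds for $v_\varepsilon^{-1}$, $u_\varepsilon$ and $u_\varepsilon^{-1}$, with the exponents $\vec q\,'$, $\vec p$ and $\vec p\,'$. Testing on $L^\infty_c$, we get
$$
\liminf_{\varepsilon \to 0} \|C_b^D\|_{X_\varepsilon \to Y_\varepsilon} \ge \|C_b^D\|_{L^{\vec p} \to L^{\vec q}}.
$$

Next let $R_l = \prod_i [-2^{l_i},2^{l_i}]$ for $l \in \N^t$. Lemma \ref{lem:weights}(a),(b) for $Y_\varepsilon'$ gives
$$
\|1_{R_l}\|_{Y_\varepsilon} \lesssim 2^{(1-\delta)|l|} \|1_{R_0}\|_{Y_\varepsilon} \lesssim 2^{(1-\delta)|l|}
$$
for small $\varepsilon$. Since $\rho \lesssim \sum_l 2^{-|l|}1_{R_l}$, dominated convergence in $l$ shows that $\|\rho(v_\varepsilon-1)\|_{\vec q} \to 0$. Similarly, $\|\rho(u_\varepsilon^{-1}-1)\|_{\vec p\,'} \to 0$. By the kernel bound,
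$$
\lim_{\varepsilon \to 0} \|C_b^H\|_{X_\varepsilon \to Y_\varepsilon} = \|C_b^H\|_{L^{\vec p} \to L^{\vec q}}.
$$

Put $b_\varepsilon(x) = b((x-x^0)/\varepsilon)$ and $\gamma = \sum_i (1/q_i-1/p_i) < t$. Both $H$ and $|D|^{\ii}$ commute with translations, and with dilations up to a unimodular factor. So for both commutators
$$
\|C_{b_\varepsilon}\|_{X \to Y} = \varepsilon^\gamma\, \nu(x^0)^{-1} \|C_b\|_{X_\varepsilon \to Y_\varepsilon}.
$$
This proves the first assertion.

For the second, fix $s>1$ with $t/s>\gamma$. Then $\|b_\varepsilon\|_s = o(\varepsilon^\gamma)$. Hence $\|C_b^D\|_{X \to Y}$ is unbounded on the unit ball of the Banach space with the norm $\|b\|_s + \|C_b^H\|_{X \to Y}$. Apply the uniform boundedness principle to the continuous functionals $b \mapsto \langle C_b^D f,g \rangle$, where $f,g \in L^\infty_c$ and $\|f\|_X, \|g\|_{Y'} \le 1$. It yields an element $b$ of this space for which $C_b^D$ is unbounded. \qed

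\end{document}
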